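\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\sub}{\subseteq}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\title[Definable envelopes]{Definable envelopes of type-definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64, 03C45, 22E05}
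\keywords{O-minimality, dp-rank, type-definable groups, locally definable groups, local groups}

\begin{document}

\begin{abstract}
In a structure of finite dp-rank, every abelian type-definable group embeds in an interpretable group, and every nilpotent one embeds in a locally definable group. We deduce an o-minimal form of Lie's third theorem: near its identity, every definable local group embeds in a definable group. In o-minimal expansions of fields we determine which connected solvable type-definable groups embed in definable groups. Not all of them do, which answers a question of Peterzil.
\end{abstract}
\maketitle

\section{Introduction}

The general constructions of groups in model theory produce groups which are only type-definable. In a stable theory little is lost by this, since by a theorem of Hrushovski every type-definable group is a subgroup of a definable one (\cite[Theorem 5.18]{Po}). After proving the o-minimal group configuration theorem, Peterzil asked in \cite{Pe} whether every definably connected type-definable group in an o-minimal structure embeds in a definable group. He showed that this is so for one-dimensional groups and for groups with a simple Lie algebra.

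We approach the question through the work of Eleftheriou and Peterzil \cite{EP}, who obtain definable groups as quotients of locally definable abelian groups which contain a generic set. A type-definable group comes with neither an ambient locally definable group nor a generic set, and our main task is to construct both. We first fix the terminology and then state the results.\medskip

\emph{Throughout, $\CM$ is a sufficiently saturated structure. ``Small'' and ``boundedly many'' refer to cardinalities below its degree of saturation.}

\subsection{Type-definable groups}

A \emph{type-definable group} is a group $H$ whose universe and multiplication are type-definable, in finitely many variables and over a small set. A subset of $H$ is \emph{relatively definable} if it is the intersection of $H$ with a definable set. We call $H$ \emph{connected} if it has no proper relatively definable subgroup of finite index.

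A homomorphism with domain $H$ is \emph{definable} if it is the restriction of a definable map. By compactness, it is equivalent to ask that its graph be type-definable. An \emph{embedding} is an injective definable homomorphism.

\subsection{Locally definable groups and their quotients}

A group $\CU$ is \emph{$\bigvee$-definable} if it is a small directed union of definable subsets of one sort, and multiplication is definable on the product of any two of them. It is \emph{locally definable} if the union is countable. A definable subset is \emph{generic} if boundedly many left translates of it cover $\CU$, and so do boundedly many right translates.

\begin{fact}[{\cite[Lemma 2.1]{EP}}]\label{quot}
Let $\Lambda$ be a small normal subgroup of a $\bigvee$-definable group $\CU$. Suppose that $X\Lambda=\CU$ and $X\cap\Lambda$ is finite, for some definable $X\sub\CU$. Then $\CU/\Lambda$ is an interpretable group, and the quotient map is definable on every definable subset of $\CU$.
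\end{fact}

\subsection{Definable local groups}

Let $\CM$ be o-minimal. A \emph{definable local group} is an open box in $M^n$ with a point $1$ and with definable continuous operations which satisfy the group axioms near $1$. Every type-definable group gives one, by means of a chart at the identity (see \cite{Ma}). Conversely, if a local group is defined over a small model $M_0$, then the intersection of the $M_0$-definable neighborhoods of $1$ is a type-definable group, its \emph{infinitesimal subgroup over $M_0$}. The groups which \cite{Pe} extracts from group configurations are of this kind.

\subsection{Results}

In Section \ref{sec-dp} we assume only that $\CM$ has finite dp-rank. This covers all o-minimal structures, as well as $p$-adically closed fields and algebraically closed or real closed valued fields. Our main result is the analogue of Hrushovski's theorem for abelian groups.\medskip

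\noindent\textbf{Theorem \ref{main}.} \emph{Let $H$ be a type-definable group in a structure $\CM$ of finite dp-rank.}

\noindent\emph{(i) If $H$ is abelian, then it embeds in an interpretable abelian group.}

\noindent\emph{(ii) If $H$ is nilpotent, then it embeds in a nilpotent group of the same class which is locally definable in $\CM^{eq}$ and contains a definable generic set.}\medskip

In Section \ref{sec-omin} we turn to o-minimal structures, where (i) gives a definable group of the same dimension as $H$ (Corollary \ref{samedim}). Combining (i) with Ado's theorem, we obtain a result with no algebraic hypothesis at all. It shows that the group attached to any o-minimal group configuration is a subgroup of a definable group.\medskip

\noindent\textbf{Theorem \ref{lie3}.} \emph{Let $V$ be a definable local group in an o-minimal structure. There are a definable group $G$ and a definable injection $f$ of a neighborhood of $1$ into $G$, such that $f(xy)=f(x)f(y)$ for all $x,y$ near $1$. In particular, the infinitesimal subgroups of $V$ embed in definable groups.}\medskip

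Away from the identity there is an obstruction. For solvable groups we identify it exactly. The criterion resembles Malcev's criterion for the linearity of a solvable Lie group. Here $UT_m(R)$ is the group of upper unitriangular matrices.\medskip

\noindent\textbf{Theorem \ref{solv}.} \emph{Let $H$ be a connected solvable type-definable group in an o-minimal expansion of a real closed field $R$. The following are equivalent:}

\noindent\emph{(i) $H$ embeds in a definable group.}

\noindent\emph{(ii) Some relatively definable subgroup of $H$ containing $[H,H]$ embeds in $UT_m(R)$, for some $m$.}\medskip

The obstruction does occur. Hence Peterzil's question has a negative answer, and in Theorem \ref{main} one can replace neither ``abelian'' by ``nilpotent'' nor ``nilpotent'' by ``solvable''.\medskip

\noindent\textbf{Theorem \ref{examples}.} \emph{In a sufficiently saturated real closed field there are a connected nilpotent type-definable group which embeds in no definable group, and a connected solvable type-definable group which embeds in no $\bigvee$-definable group. Both statements remain true in every o-minimal expansion of the field.}\medskip

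Several ingredients come from earlier work. Passing from a type-definable subgroup of bounded index to a Lie group is Hrushovski's method \cite{Hr}, used for local groups in \cite{BGT}. We globalize abstract local groups by a theorem of \'Swierczkowski, as van den Dries and Goldbring do in \cite{DG}. For the use of the Shelah expansion in the study of NIP groups, see \cite{CPS}. The final quotient by a lattice follows \cite[Lemma 3.7]{EP}. Proposition \ref{abcore} is a form, for local groups, of the genericity property which is conjectured in \cite{EP} and studied in \cite{BEM} and \cite{BEP}. Here it serves as a tool.

\subsection{Notation}

For a subset $X$ of a group or local group, $X^n$ is the set of products of $n$ elements of $X$. In additive notation we write $nX$. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

\section{Type-definable groups of finite dp-rank}\label{sec-dp}

\emph{In this section $\CM$ has finite dp-rank. We work in $\CM^{eq}$, so ``definable'' includes ``interpretable''. Every sort then has finite dp-rank.}

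\subsection{Systems and cores}

Let $H$ be a type-definable group. Extend its operations to definable functions on its sort. By compactness there are definable sets $X_0\supseteq X_1\supseteq\cdots\supseteq H$ such that
\[
X_n^{-1}=X_n,\qquad X_{n+1}X_{n+1}\sub X_n,
\]
and the group identities hold for arguments in $X_0$. We may take $X_0$ inside any given definable superset of $H$, and require that any given law of $H$ hold on $X_0$. We call $(X_n)$ a \emph{system}. Its intersection is a type-definable group containing $H$, so for the purpose of embedding $H$ we may and do assume that $H=\bigcap_nX_n$.

A product of at most $2^n$ elements of $X_n$ lies in $X_0$ and does not depend on the bracketing. Each calculation in a system below involves words whose length is bounded in advance, in terms of the dp-rank and the nilpotency class. We discard finitely many $X_n$ at the start of each argument, so that these calculations can be carried out as in a group.

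Fix a small model $M_0$ over which the system is defined, and let $M_0^{Sh}$ be its expansion by all externally definable sets. By Shelah's theorem, $M_0^{Sh}$ eliminates quantifiers (\cite[Section 3.1]{Si}). This has two standard consequences. First, sorts have the same dp-rank as before, because the finite parts of an ict-pattern in the expansion are realized in $M_0$ by externally definable relations. Second, every set externally definable in $M_0^{Sh}$ is definable there, so every type over $M_0^{Sh}$ has a unique coheir over any larger set.

Our results do not depend on the choice of the saturated model. We may therefore assume that $\CM$ is the reduct of a sufficiently saturated $\CM^*\succ M_0^{Sh}$. We say \emph{$*$-definable} and \emph{$*$-type-definable} when we refer to $\CM^*$, and keep ``definable'' for $\CM$. The notation $a\equiv b$ means that $a$ and $b$ have the same type over $M_0$ in $\CM^*$. All systems below are defined over $M_0$.

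\begin{defn}
A \emph{core} of the system is a pair $(K,Y)$ with $H\sub K\sub Y\sub X_0$, such that:
\begin{enumerate}
\item $Y$ is definable and symmetric;
\item $K$ is a $*$-type-definable group, normalized by every element of $Y$;
\item boundedly many cosets of $K$ cover $Y$.
\end{enumerate}
The system has \emph{enough cores} if for every $m$ it has a core with $Y\sub X_m$.
\end{defn}

By (2) and (3), boundedly many cosets of $K$ cover $Y^2$ as well.

\subsection{Cores of abelian systems}

In this subsection the system is commutative and written additively, and $d\geq1$ bounds the dp-rank of its sort.

Call a sequence of tuples \emph{free} if the type in $\CM^*$ of each term, over $M_0$ and the preceding terms, is finitely satisfiable in $M_0$. Any list of types over $M_0$ is realized by a free sequence. Since coheirs are unique, \emph{the type of a free sequence is determined by the types of its terms}. In particular, new terms of prescribed types can be inserted anywhere in a free sequence. Freeness is preserved when we delete terms, merge consecutive terms into one tuple, or replace a term by a tuple definable from it over $M_0$.

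The next lemma is our only use of dp-rank.

\begin{lemma}\label{exchange}
Let $I_0,\dots,I_d$ be finite sequences whose concatenation is free, such that the terms within each $I_j$ have the same type over $M_0$. For every $b$ in the sort of $H$, some $I_j$ is indiscernible over $M_0b$ in $\CM^*$.
\end{lemma}
\begin{proof}
Insert terms so as to make each $I_j$ infinite, keeping the hypotheses. Since subsequences of a free sequence are free, the $I_j$ are mutually indiscernible over $M_0$. The conclusion is now the definition of dp-rank at most $d$ (\cite[Section 4.2]{Si}).
\end{proof}

Let $W=X_n$, where $n$ is large in terms of $d$, and let $N=2d+1$.

\begin{lemma}\label{short}
Let $y_1,z_1,\dots,y_r,z_r$ be a free sequence in $W$, with $y_i\equiv z_i$ and $r\leq N(d+1)$. Then $b=\sum_i(y_i-z_i)$ belongs to $2dW$.
\end{lemma}
\begin{proof}
This is clear if $r\leq d$. If $r>d$, insert $w_i\equiv y_i$ between $y_i$ and $z_i$, for every $i$. By Lemma \ref{exchange}, some triple $(y_i,w_i,z_i)$ is indiscernible over $M_0b$. Hence
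\[
b-(y_i-z_i)\equiv b-(y_i-w_i).
\]
The right side is obtained from the expression for $b$ by putting $w_i$ in place of $y_i$, so it has the same type as $b$. The left side is in $2dW$ by induction on $r$. Therefore $b\in2dW$.
\end{proof}

\begin{prop}\label{abcore}
Let $\Delta=\{p-q: p,q\in W,\ p\equiv q\}$. Then $2d\Delta$ is a group. Consequently, every commutative system has enough cores.
\end{prop}
\begin{proof}
The set $\Delta$ is symmetric and contains $0$, so for the first statement it suffices to show that $N\Delta\sub2d\Delta$. Let $e=e_1+\dots+e_N$, where $e_i=p_i-q_i$ with $p_i\equiv q_i$ in $W$. The elements $e_i$ may depend on each other, so Lemma \ref{short} does not apply to them. We will build a copy of $e$ inside a longer sum, by steps which do not change the type of that sum.

A \emph{block} is a free sequence
\[
(y_1',y_1),\ z_1,\ \dots,\ (y_N',y_N),\ z_N,\ \bar e^{\,1},\ \dots,\ \bar e^{\,N},
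\]
where $(y_i',y_i)\equiv(p_i,q_i)$, $z_i\equiv q_i$, and $\bar e^{\,l}=(e^l_1,\dots,e^l_N)\equiv(e_1,\dots,e_N)$. Put $s^l_i=e^l_1+\dots+e^l_i$, and for $0\leq k\leq N$ let
\[
v(k)=\sum_{i=1}^N(y_i-z_i)+\sum_{i=1}^k s_i^{N-k+i}.
\]
For $1\leq k\leq N$ let
\[
\alpha(k)=v(k)-v(k-1)=\sum_{i=1}^k e_i^{N-k+i},\qquad \nu(k)=\sum_{i=1}^k(y_i'-y_i).
\]
Both are sums of free sequences whose terms have the types of $e_1,\dots,e_k$. Thus $\alpha(k)\equiv\nu(k)$.

Take $d+1$ blocks whose concatenation is free, and write $v_j,\alpha_j,\nu_j$ for the functions of the $j$-th block. For $\bar k=(k_0,\dots,k_d)$ put $b(\bar k)=\sum_jv_j(k_j)$. By Lemma \ref{short}, $b(\bar0)\in2dW$.

\begin{claim}
If all $k_j<N$, then some $k_j$ can be increased by one without changing the type of $b(\bar k)$.
\end{claim}

Indeed, write $b=b(\bar k)$, $\alpha_j=\alpha_j(k_j+1)$ and $\nu_j=\nu_j(k_j+1)$. The sequence $\nu_0,\alpha_0,\dots,\nu_d,\alpha_d$ is free. By Lemma \ref{exchange}, there is $j$ such that $b+\alpha_j\equiv b+\nu_j$. Adding $\nu_j$ to $b$ just replaces some of the $y_i$ of the $j$-th block by the corresponding $y_i'$. The expression for $b$ does not involve the $y_i'$, and $y_i'\equiv y_i$, so this replaces one free sequence by another with the same types. Hence $b+\nu_j\equiv b$, which proves the claim.\smallskip

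Start from $\bar0$ and apply the claim until some $k_j$ reaches $N$. Let $b^-$ and $b$ be the sums before and after the last step. Then $b\equiv b^-\equiv b(\bar0)$, so $b\in 2dW$. In the $j$-th block, the last step has replaced
\[
s_1^2+\dots+s_{N-1}^N\qquad\text{by}\qquad s_1^1+\dots+s_{N-1}^{N-1}+s_N^N.
\]
So $b-s_N^N$ and $b^-$ are sums of free sequences with the same list of types, and therefore $b-s_N^N\equiv b$. Write $b=w_1+\dots+w_{2d}$ with $w_i\in W$. Then $b-s_N^N=w_1'+\dots+w_{2d}'$ for some $w_i'\equiv w_i$, and so $s_N^N\in2d\Delta$. The set $2d\Delta$ is $*$-type-definable over $M_0$, and $s_N^N\equiv e$. Thus $e\in2d\Delta$, as required.

For the second statement, let $K=2d\Delta+H$ and $Y=(4d+1)W$. Then $K$ is a $*$-type-definable group and $H\sub K\sub Y$. Elements of $W$ with the same type lie in the same coset of $K$. So boundedly many cosets cover $W$, and hence $Y$. Finally, $Y\sub X_m$ if $n$ is large enough.
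\end{proof}

\subsection{Lie quotients and nilpotent systems}

We use the terminology of \cite{DG}. A symmetric subset of $X_0$, or of a group, which contains $1$ is a local group, where $xy$ counts as defined when it lies in the subset. A \emph{restriction} of a topological local group is a symmetric open neighborhood of $1$, viewed in this way. A \emph{morphism} is a map which preserves defined products. A morphism $\pi$ is \emph{strong} if $xy$ is defined whenever $\pi(x)\pi(y)$ is.

\begin{fact}\label{global}
(1) Every locally compact local group has a restriction with a compact normal subgroup, such that the quotient is a restriction of a Lie group.

(2) Let $\Omega$ be an abstract local group, $B$ a restriction of a Lie group, and $\pi:\Omega\to B$ a surjective strong morphism. Then for some restriction $B'$ of $B$ there is an injective morphism from $\pi^{-1}(B')$ into a group.
\end{fact}

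Part (1) is proved in \cite[Section 4]{DG}. Part (2) follows from \'Swierczkowski's theorem \cite{Sw} and the vanishing of $\pi_2$ for Lie groups. See \cite[Theorem 3.1]{DG}, the remark after it on the discrete case, and the proof of \cite[Corollary 3.3]{DG}.

\begin{lemma}\label{chart}
Let $(K,Y)$ be a core. There are a symmetric set $\Omega$ with $K\sub\Omega\sub Y$, a restriction $B$ of a Lie group, and a surjective strong morphism $\pi:\Omega\to B$, such that:
\begin{enumerate}
\item $\pi(K)=\{1\}$;
\item if $C\sub O\sub B$, with $C$ compact and $O$ open, then some $*$-definable set lies between $\pi^{-1}(C)$ and $\pi^{-1}(O)$.
\end{enumerate}
If the system is commutative, the Lie group can be taken to be $\R^k$.
\end{lemma}
\begin{proof}
The relation $x^{-1}y\in K$ is a bounded $*$-type-definable equivalence relation on $Y^2$. Its quotient is compact and Hausdorff in the logic topology. Since $Y$ normalizes $K$, multiplication and inversion of elements of $Y$ induce continuous maps on cosets. The cosets which are contained in $Y$ form a symmetric open neighborhood of the identity, and hence a locally compact local group.

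Apply Fact \ref{global}(1) to it. Let $\Omega$ be the union of the cosets in the resulting restriction, and let $\pi$ be the composite of the two quotient maps. Both are strong morphisms, and the second is continuous and proper. So in (2), the sets $\pi^{-1}(C)$ and $Y\setminus\pi^{-1}(O)$ are disjoint and $*$-type-definable, and compactness separates them. In the commutative case the Lie group is locally isomorphic to $\R^k$, and we shrink $B$ accordingly.
\end{proof}

\begin{prop}\label{nilcore}
If $H$ is nilpotent, then its system has enough cores.
\end{prop}
\begin{proof}
We use induction on the class $c$. We may assume that the law of class $c$ holds on $X_0$, and by Proposition \ref{abcore} that $c\geq2$.

Let $Z$ be the set of elements of $X_0$ which commute with all of $X_0$. The sets $Z\cap X_n$ form a commutative system. The relation $x^{-1}y\in Z$ is a definable equivalence relation on $X_1$, compatible with products of elements of $X_2$. We denote the quotient map by a bar. The sets $\bar X_n$, $n\geq3$, form a system with intersection $\bar H$. Commutators of weight $c$ in $H$ lie in $Z$, so $\bar H$ has class less than $c$.

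Fix a large $m$. Choose a core $(K_Z,Y_Z)$ of the system $(Z\cap X_n)$ with $Y_Z\sub X_{m+1}$, and let $\pi:\Omega\to B\sub\R^k$ be given for it by Lemma \ref{chart}. After rescaling, $B$ contains the closed ball of radius $10$. Put $\Omega_t=\{z\in\Omega:|\pi(z)|\leq t\}$, and fix a symmetric $*$-definable $D$ with $\Omega_1\sub D\sub\Omega_2$. By Lemma \ref{chart}(2) and compactness, there is $n>m$ such that
\[
Z\cap X_n^4\sub\Omega_1.
\]
By induction, the quotient system has a core $(K',Y')$ with $Y'\sub\bar X_n$. Let
\[
P=\{x\in X_n:\bar x\in K'\},\qquad Q=\{x\in X_n:\bar x\in Y'\}.
\]
We will lift $K'$ to a group inside $PD$.

Choose any section $s:K'\to P$. For $a,b\in K'$ we have $s(a)s(b)=s(ab)\gamma(a,b)$ with $\gamma(a,b)\in\Omega_1$. The function $\sigma=\pi\circ\gamma$ has norm at most $1$ and satisfies
\[
\sigma(a,b)+\sigma(ab,g)=\sigma(b,g)+\sigma(a,bg).
\]
The abstract group $K'$ is nilpotent, so it has a left-invariant mean. We use the classical averaging argument for bounded cocycles. If $\beta(a)$ is the mean of $g\mapsto\sigma(a,g)$, then $|\beta|\leq1$ and
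\[
\sigma(a,b)=\beta(a)+\beta(b)-\beta(ab).
\]
Define $\chi(s(a)z)=\beta(a)+\pi(z)$, for $a\in K'$ and $z\in\Omega_7$. Let $S=s(K')\Omega_3$, and note that $PD\sub S$. The function $\chi$ is bounded on $S$, and $\chi(xy)=\chi(x)+\chi(y)$ for $x,y\in S$. Let $K=\chi^{-1}(0)$. Then
\[
K\sub s(K')\Omega_1\sub PD,
\]
the set $K$ is closed under multiplication, and $s(K')\sub K\Omega_1$.

If all the successive powers $x,x^2,\dots$ lie in $S$, then $\chi(x^j)=j\chi(x)$ is bounded, so $x\in K$. It follows that $K$ is the set of elements all of whose positive powers lie in $PD$. As $PD$ is symmetric and $*$-type-definable, $K$ is a $*$-type-definable group. It also follows that \emph{every group contained in $S$ is contained in $K$}. In particular, $H$ and $K_Z$ are subgroups of $K$.

Let $Y=QY_Z$. This is a definable symmetric set, and $K\sub Y\sub X_m$. For $y\in Q$ and $a\in K'$ we have $ys(a)y^{-1}\in s(\bar ya\bar y^{-1})\Omega_1$. Hence the group $yKy^{-1}$ is contained in $S$, and so in $K$. Thus $Y$ normalizes $K$.

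Finally, choose boundedly many $q_i\in Q$ such that the cosets $\bar q_iK'$ cover $Y'$. Then $Q\sub\bigcup_iq_is(K')\Omega_1$, so $Y\sub\bigcup_iq_iKY_Z^2$. Boundedly many cosets of $K_Z\sub K$ cover $Y_Z^2$. Therefore $(K,Y)$ is a core.
\end{proof}

\subsection{The embedding theorem}

Fact \ref{global}(2) only provides an abstract group. We now use cores a second time, to make that group locally definable.

\begin{prop}\label{locdef}
Suppose that the system has enough cores. Then for every $m$ there are a core $(K,Y)$ with $Y\sub X_m$, a locally definable group $\CU$, and a definable injective morphism $Y\to\CU$ whose image is generic and generates $\CU$. If $H$ is nilpotent of class at most $c$, then so is $\CU$.
\end{prop}
\begin{proof}
Apply Lemma \ref{chart} to some core, and then Fact \ref{global}(2). By Lemma \ref{chart}(2) and compactness, $\pi^{-1}(B')$ contains $X_m$ once $m$ is increased. So we may regard $X_m$ as a subset of an abstract group, in such a way that products which stay in $X_m$ are preserved.

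Choose a new core $(K,Y)$ with $Y^3\sub X_m$, and let $\CU$ be the subgroup generated by $Y$. In the nilpotent case, choose $Y$ so that all commutators of weight $c+1$ in its elements are computed within $X_m$ and are trivial. Then $\CU$ has class at most $c$.

Boundedly many cosets $aK\sub aY$, with $a\in Y^2$, cover $Y^2$. By saturation, $Y^2\sub FY$ for some finite $F\sub Y^2$. Hence $Y^{n+1}\sub F^nY$ for all $n$, and $\CU=\Gamma Y=Y\Gamma$, where $\Gamma$ is the countable group generated by $F$.

We claim that for every $g\in\CU$ and every $n$, the relation $y_1\cdots y_n=g$ on elements of $Y$ is definable. For $n=1$ it defines at most one point. For $n>1$ it is equivalent to
\[
\bigvee_{f\in F}\exists y\in Y\ \bigl(y_1y_2=fy\ \wedge\ y\,y_3\cdots y_n=f^{-1}g\bigr).
\]
Here the first equation is evaluated in $X_m$, and the second is definable by induction. This proves the claim. As $Y$ is symmetric and generates $\CU$, it follows that every word equation with constants in $\CU$ and variables in $Y$ is definable.

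Enumerate $\Gamma=\{\gamma_0=1,\gamma_1,\dots\}$. The sets
\[
Y_i=\{y\in Y:\gamma_iy\notin\gamma_jY\text{ for all }j<i\}
\]
are definable, and $\CU$ is the disjoint union of the sets $\gamma_iY_i$. Identify $\gamma_iY_i$ with $\{c_i\}\times Y_i$, for distinct elements $c_i$ of $M$. The product of two pieces meets only finitely many pieces, and multiplication is definable on them, since its graph is given by word equations. So $\CU$ is locally definable, and $Y=Y_0$ is a definable generic subset.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a type-definable group.

\noindent(i) If $H$ is abelian, then it embeds in an interpretable abelian group.

\noindent(ii) If $H$ is nilpotent, then it embeds in a nilpotent group of the same class which is locally definable in $\CM^{eq}$ and contains a definable generic set.
\end{theorem}
\begin{proof}
Part (ii) follows from Propositions \ref{nilcore} and \ref{locdef}.

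For (i), take $K\sub Y\sub\CU$ from Proposition \ref{locdef}, with $\CU$ abelian. The subgroup $K$ has bounded index, so $\CU/K$ is a locally compact group in the logic topology of $\CM^*$ (\cite[Section 7]{HPP}). The image of $Y$ is a compact neighborhood of $0$ which generates it. By \cite[Theorem 7.57]{HM},
\[
\CU/K\cong\R^a\times\Z^b\times C
\]
with $C$ compact. Lift a basis of the lattice $\Z^a\times\Z^b$ to $\CU$, and let $\Lambda$ be the group generated by the lifts. It maps isomorphically onto the lattice, so $\Lambda\cap K=\{0\}$.

For large $n$, the image of $nY$ contains the compact set $[0,1]^a\times\{0\}\times C$. Since $K\sub Y$, the definable set $X=(n+1)Y$ satisfies $X+\Lambda=\CU$. The image of $X$ is compact, so $X\cap\Lambda$ is finite. Both $\CU$ and $X$ are defined in the original language, so Fact \ref{quot} applies in $\CM$ and shows that $\CU/\Lambda$ is interpretable. The quotient map is injective on $K$, and hence embeds $H$.
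\end{proof}

\section{Local groups, commutators and obstructions}\label{sec-omin}

\emph{In this section $\CM$ is a densely ordered o-minimal structure, and type-definable groups are subsets of powers of $M$.}

\begin{cor}\label{samedim}
Every abelian type-definable group embeds in an abelian definable group of the same dimension.
\end{cor}
\begin{proof}
O-minimal structures have dp-rank one, so Theorem \ref{main} applies. Start from a system with $\dim X_0=\dim H$. Finitely many translates of the image of $Y\sub X_0$ cover $\CU/\Lambda$, so this group has dimension $\dim H$. By \cite[Theorem 1]{EPR}, it is definably isomorphic to a definable group.
\end{proof}

\subsection{Comparison with a linear group}\label{comparison}

In this subsection $\CM$ expands a real closed field $R$.

We recall the basic Lie theory from \cite[Section 2]{PPS}. It is developed there for definable groups, by arguments which only need a chart at the identity. Fix a large $p$. A type-definable group $F$ has a definable $C^p$ chart at $1$, whose translates make it a $C^p$ group. It has a Lie algebra $\ff$ over $R$ of dimension $\dim F$, and an adjoint representation whose differential is $\mathrm{ad}$. Definable homomorphisms are $C^p$ and induce homomorphisms of Lie algebras. Relatively definable subgroups are submanifolds. By the constant rank theorem, the Lie algebra of the preimage of such a subgroup is the preimage of its Lie algebra. So kernels, images, finite intersections and centralizers have the expected Lie algebras.

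A relatively definable subgroup with Lie algebra $\ff$ is open and has finite index. Indeed, its coset relation extends to a definable equivalence relation on a definable set of dimension $\dim F$, and only finitely many classes can have full dimension. In a uniformly definable family the index is bounded.

The next lemma is a version of the classical computation of the Lie algebra of a commutator subgroup; compare \cite{Ba}. Put $\fd=[\ff,\ff]$. Call a definable $C^1$ map into $F$ \emph{horizontal} if its derivative at every point, translated to $1$ on the left, takes values in $\fd$. The action of $F$ on $\ff/\fd$ has differential zero, so its kernel is open and of finite index.

\begin{lemma}\label{horiz}
Suppose that $F$ acts trivially on $\ff/\fd$, and let $k=\dim\fd$.
\begin{enumerate}
\item Pointwise products and inverses of horizontal maps are horizontal. So is the commutator of any two definable $C^1$ maps.
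\item There is a horizontal immersion $\varphi$ of a neighborhood of $0\in R^k$ into $F$, with $\varphi(0)=1$ and with values in $[F,F]$.
\item For any such $\varphi$, every horizontal map $f$ with $f(0)=1$ sends a neighborhood of $0$ into the image of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(fg)^{-1}d(fg)=\Ad(g^{-1})(f^{-1}df)+g^{-1}dg$. So, modulo $\fd$, the operation $f\mapsto f^{-1}df$ turns products into sums.

(2) The vectors $(\Ad(g)-1)v$, for $g\in F$ and $v\in\ff$, lie in $\fd$. They span it, since differentiating in $g$ gives all brackets. Choose a basis $(\Ad(g_i)-1)v_i$ of $\fd$, and definable $C^1$ curves $\gamma_i$ through $1$ with $\gamma_i'(0)=v_i$. Put $\varphi(t)=\prod_{i=1}^k[g_i,\gamma_i(t_i)]$.

(3) The map $(t,s)\mapsto\varphi(t)f(s)$ is horizontal, so it has rank at most $k$. Near $(0,0)$ it has rank $k$ in the variables $t$ alone. By the constant rank theorem, it sends a neighborhood of $(0,0)$ into the image of the slice $s=0$.
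\end{proof}

Let $H$ be a type-definable group with Lie algebra $\fh$. By Ado's theorem we may assume that $\fh\sub\mathfrak{gl}_n(R)$. Let $E$ be the group of all $g\in GL_n(R)$ which normalize $\fh$ and commute with every matrix that centralizes $\fh$. This is a linear algebraic group whose Lie algebra contains $\fh$. Let $\rho:E\to GL(\fh)$ be the action by conjugation, and let $Z=\ker\rho$. By the definition of $E$, the group $Z$ is central. As in the theory of isoclinism, we compare $H$ and $E$ through the fiber product
\[
F(H)=\{(h,g)\in H\times E:\Ad(h)=\rho(g)\}.
\]
Its Lie algebra is $\ff=\{(x,x+z):x\in\fh,\ z\in\Lie Z\}$, so
\begin{equation}\label{diag}
[\ff,\ff]=\{(x,x):x\in[\fh,\fh]\}.
\end{equation}
The projection $F(H)\to H$ is a submersion with kernel $1\times Z$. Its image is a relatively definable subgroup of finite index.

\begin{lemma}\label{glue}
Let $F_1$ be a type-definable subgroup of $F(H)$ which contains $1\times Z$, and let $H_1$ be its image in $H$. Suppose that $F_1$ has a relatively definable subgroup $N\supseteq[F_1,F_1]$ on which the projection to $E$ is injective. Then $H_1$ embeds in $(E\times A)/Z'$, for an abelian definable group $A$ and a definable central subgroup $Z'$.
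\end{lemma}
\begin{proof}
By compactness, the coset relation of $N$ is the restriction of a definable equivalence relation. So $F_1/N$ is an abelian type-definable group. Corollary \ref{samedim} gives an abelian definable group $A$ and a definable homomorphism $q:F_1\to A$ with kernel $N$. By the assumption on $N$, the homomorphism
\[
F_1\to E\times A,\qquad(h,g)\mapsto(g,q(h,g))
\]
is injective. The image $Z'$ of $1\times Z$ is definable and central. Hence $H_1\cong F_1/(1\times Z)$ embeds in $(E\times A)/Z'$.
\end{proof}

\subsection{Lie's third theorem}

The structure $\CM$ is again an arbitrary o-minimal one.

\begin{theorem}\label{lie3}
Let $V$ be a definable local group. There are a definable group $G$ and a definable injection $f$ of a neighborhood of $1$ into $G$, such that $f(xy)=f(x)f(y)$ for all $x,y$ near $1$. In particular, the infinitesimal subgroups of $V$ embed in definable groups.
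\end{theorem}
\begin{proof}
It suffices to embed the infinitesimal subgroup over some small model. Compactness then gives $f$. The conclusion is first-order in the parameters of $f$ and $G$, so these can be found in any model over which $V$ is defined.\medskip

\noindent\textbf{Case 1.} $\CM$ expands a real closed field.\smallskip

Let $H$ be an infinitesimal subgroup of $V$, and let $F=F(H)$. Apply Lemma \ref{horiz} to the open subgroup of $F$ which acts trivially on $\ff/[\ff,\ff]$, and let $N_0$ be the image of $\varphi$. By \eqref{diag}, both coordinates of $\varphi$ are immersions at $0$. After shrinking the domain, each is a homeomorphism onto its image.

Let $M_1$ be a small model over which all these data and the charts are defined. Let $H_1$ and $\mu$ be the infinitesimal subgroups over $M_1$ of $H$ and of $F$. Let $F_1$ be the preimage of $H_1$ in $F$. The submersion $F\to H$ has a continuous $M_1$-definable local section through the identity, so $F_1$ maps onto $H_1$ and $F_1=\mu\cdot(1\times Z)$.

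Put $N=N_0\cap F_1$. Since the first coordinate of $\varphi$ is a homeomorphism onto its image, $N$ consists of the points $\varphi(t)$ with $t$ infinitesimal over $M_1$. Lemma \ref{horiz}(3), applied to $\varphi(t)\varphi(t')^{-1}$, shows that $N$ is a subgroup. Applied to the commutator map, it shows that $N$ contains $[\mu,\mu]=[F_1,F_1]$. The projection of $N$ to $E$ is injective, so Lemma \ref{glue} embeds $H_1$ in a definable group.\medskip

\noindent\textbf{Case 2.} $\CM$ is arbitrary.\smallskip

We decompose $V$ by the method which is used for centerless groups in \cite[Section 3]{PPS}. Let $V$ be defined over a small model $M_0$. Take independent generic points $a,b$ of its infinitesimal subgroup over $M_0$, and let $c=ab$. Any two of $a,b,c$ are independent, and they determine the third.

Fix a coordinate $a_i$, and take a minimal set of coordinates of $b$ and $c$ from which $a_i$ is definable over $M_0$. It contains some $b_j$ and some $c_k$. Over $M_0$ and its other members, $a_i,b_j,c_k$ are pairwise independent, and each is definable from the other two. Hence $c_k=g(a_i,b_j)$ for a definable $g$ which is continuous and strictly monotone in each variable near $(a_i,b_j)$. The equation $g(x,b_j)=g(a_i,h(x))$ defines a homeomorphism $h$ between neighborhoods of $a_i$ and $b_j$. The function $g(x,h(y))$ then shows that $a_i$ is non-trivial in the sense of \cite{PS}.

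By the Trichotomy Theorem of \cite{PS}, $a_i$ lies in an open interval $I_i$ on which $\CM$ induces either an o-minimal expansion of a real closed field, or the structure of an interval in an ordered vector space. In both cases, any two points of $I_i$ have neighborhoods which correspond under a definable translation.

Transport $V$ by $x\mapsto ax$, so that its identity becomes $a$. Write $i\sim j$ if some definable homeomorphism between neighborhoods of $a_i$ and $a_j$ sends $a_i$ to $a_j$. If $i\not\sim j$, then by the translations just mentioned, no definable map from a subinterval of $I_i$ to $I_j$ is continuous and strictly monotone. By the Monotonicity Theorem, every continuous definable map of this kind is constant. So, near the identity, the $j$-th coordinate of a product or an inverse depends only on the coordinates $i\sim j$. Thus $V$ is locally a direct product of local groups, each of which lives in a power of a single $I_i$ after a change of coordinates. It suffices to treat each factor.

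If $I_i$ carries a field, use Case 1. Otherwise multiplication is piecewise affine, so it is affine near some pair $(u,v)$ close to the identity. The injective map $\chi(x)=uxv-uv$, where the subtraction is in the vector space, then satisfies $\chi(xy)=\chi(x)+\chi(y)$ near the identity. So the factor is locally commutative, and Corollary \ref{samedim} applies to it.
\end{proof}

\begin{remark}
One cannot require that $\dim G=\dim V$. Every real Lie algebra belongs to a local group definable in $\R_{an}$. Consider $\R\ltimes\mathbb C^2$, where $\R$ acts by rotations with speeds $1$ and $\sqrt2$. The adjoint action of a definable group with this Lie algebra would give a definable line of irrational slope in $SO_2\times SO_2$, which contradicts o-minimality.
\end{remark}

\subsection{Solvable groups}

From now on $\CM$ expands a real closed field $R$.

\begin{theorem}\label{solv}
Let $H$ be a connected solvable type-definable group. The following are equivalent:

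\noindent(i) $H$ embeds in a definable group.

\noindent(ii) Some relatively definable subgroup of $H$ containing $[H,H]$ embeds in $UT_m(R)$, for some $m$.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). Let $H_0$ be the subgroup and $\theta:H_0\to UT_m(R)$ the embedding. We use the notation of Subsection \ref{comparison}. Since $H$ is connected, $F=F(H)$ maps onto $H$.

By Lemma \ref{horiz}(2), $[\fh,\fh]\sub\Lie H_0$. Hence $\fh$ is solvable, and by Lie's theorem $[\fh,\fh]$ consists of nilpotent matrices. So $D=\exp[\fh,\fh]$ is a unipotent algebraic subgroup of $E$. Let $D'=\exp(d\theta[\fh,\fh])$, and let $j:D'\to D$ be the algebraic isomorphism whose differential is $(d\theta)^{-1}$. Put
\[
N_0=F\cap\{(x,j\theta(x)):x\in\theta^{-1}(D')\}.
\]
This is a relatively definable subgroup of $F$, and it projects injectively to $E$. By \eqref{diag}, its Lie algebra is the ideal $[\ff,\ff]$. The same is true of its conjugates, so these meet $N_0$ in subgroups of finite, uniformly bounded index. By the Baldwin--Saxl chain condition (see \cite[Chapter 2]{Si}), the intersection $N$ of all the conjugates is an intersection of finitely many of them. Thus $N$ is a relatively definable normal subgroup with Lie algebra $[\ff,\ff]$.

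The Lie algebra of $F/N$ is abelian. So the kernel of the adjoint representation of $F/N$ has finite index. It contains the image of $1\times Z$, so by the connectedness of $H$ it is all of $F/N$. It follows that the centralizer of each element of $F/N$ has finite index, and for the same reason it is all of $F/N$. Hence $N\supseteq[F,F]$, and Lemma \ref{glue} applies.\smallskip

(i) $\Rightarrow$ (ii). By the descending chain condition, we may assume that $H$ lies in a definable group $G$ and in no proper definable subgroup of it. Then $G$ is connected. It is also solvable, by induction on the derived length of $H$. Indeed, if $A$ is the last non-trivial term of the derived series of $H$, then the center of $C_G(A)$ is a definable abelian subgroup containing $A$. It is normalized by $H$, and hence by $G$, and we can pass to the quotient.

By \cite{BJO}, the commutator subgroup of a connected solvable definable group is definable and connected. It suffices to embed $[G,G]$ in some $UT_m(R)$, for then $H\cap[G,G]$ is as required.

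Apply the construction of Subsection \ref{comparison} to $G$. Let $F$ be the connected component of $F(G)$, and let $N=[F,F]$. The group $F$ is solvable, so $N$ is definable and connected. By saturation, $N$ is the image of a product of finitely many commutator maps. So Lemma \ref{horiz}(1) gives $\dim N\leq\dim[\ff,\ff]$, and then Lemma \ref{horiz}(2) gives $\Lie N=[\ff,\ff]$. By \eqref{diag}, both projections of $N$ have finite kernel.

The Lie algebra $\fg$ of $G$ is solvable, by Lemma \ref{horiz}(2) applied along the derived series. The image of $N$ in $E$ is connected and has Lie algebra $[\fg,\fg]$. So it is the unipotent group $D=\exp[\fg,\fg]$. Now $N\to D$ is a connected finite covering of a definably contractible group, and therefore an isomorphism. In particular $N$ is torsion-free, so the surjection $N\to[G,G]$ is an isomorphism too. Thus $[G,G]\cong D$, and $D$ is conjugate to a subgroup of $UT_n(R)$.
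\end{proof}

\subsection{Two groups without envelopes}

Fix $a\in R$ with $a>\N$, and let
\[
O=\{x\in R:|x|^n\leq a\text{ for all }n\geq1\},\qquad T=\{t>0:t,t^{-1}\in O\}.
\]
Then $O$ is a type-definable convex subring, and $x/a$ is infinitesimal for every $x\in O$. Let $C$ be the definable group $[0,1)$ with addition modulo $1$. For $s\in R$ which is \emph{finite}, that is, bounded by an integer, let $\langle s\rangle\in C$ be its residue modulo $\Z$.

Let $H_1=O\times O\times C$, with multiplication
\[
(x,y,z)(x',y',z')=\bigl(x+x',\ y+y',\ z+z'+\langle xy'/a\rangle\bigr).
\]
This is a variant of Birkhoff's example of a nilpotent Lie group with no faithful linear representation. Let $H_2=H_1\rtimes T$, where $t\in T$ acts by $(x,y,z)\mapsto(tx,y/t,z)$. Both groups are type-definable in the pure field. They are generated by divisible subgroups, so they are connected.

\begin{theorem}\label{examples}
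The group $H_1$ is nilpotent of class $2$ and embeds in no definable group. The group $H_2$ is solvable and embeds in no $\bigvee$-definable group.
\end{theorem}
\begin{proof}
Suppose that $H_1$ is embedded in a $\bigvee$-definable group $\CU$. Then $C$ is a definable subgroup of $\CU$. Write $u(x)=(x,0,0)$ and $v(y)=(0,y,0)$. Let $S$ be the set of $g\in\CU$ which centralize $C$ and for which there is $\lambda(g)\in R$ such that
\[
[g,v(y)]=\langle\lambda(g)y\rangle\quad\text{for all $y$ sufficiently close to }0.
\]
The identity $[gg',h]=g[g',h]g^{-1}[g,h]$ shows that $S$ is a group and $\lambda:S\to(R,+)$ is a homomorphism. Also $u(1)\in S$, and $\lambda(u(1))=1/a$.

We claim that all values of $\lambda$ are finite. Suppose that $\ell=\lambda(g)$ is positive and infinite, and put $f(y)=[g,v(y)]$. The set $J=\{y\in O:f(y)\in C\}$ is a subgroup, and $f$ is additive on it. Since $J$ is open and $J\cap[0,1]$ is definable, $J$ contains $[0,1]$. By additivity, the set of $y\in[0,1/\ell]$ with $f(y)=\langle\ell y\rangle$ is open and closed in this interval. It is definable, so it is the whole interval. Hence, for every $k\in\N$,
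\[
f(k/\ell)=0\quad\text{and}\quad f\bigl((k+\tfrac12)/\ell\bigr)\neq0.
\]
As $f$ is definable on $[0,1]$, this contradicts o-minimality, and the claim follows.

If $\CU$ were definable, then $\lambda(S)$ would be a non-zero definable subgroup of $(R,+)$, and so equal to $R$. This contradicts the claim and proves the first statement.

Now suppose that all of $H_2$ is embedded in $\CU$. By compactness, its image lies in a definable set $X\sub\CU$. Consider the following condition on $t\geq1$: some $\tau\in X$ centralizes $C$ and satisfies
\[
\tau v(y)\tau^{-1}=v(y/t)\quad\text{for all }y\in[-1,1].
\]
This condition is definable and holds for every $t\geq1$ in $T$. By compactness, it holds for $b=a^{1/n}$, for some $n$. Let $\tau$ be a witness for $b$. For $g\in S$ and $y$ close to $0$ we have
\[
[\tau g\tau^{-1},v(y)]=\tau[g,v(by)]\tau^{-1}=\langle b\lambda(g)y\rangle.
\]
So $\lambda(S)$ is closed under multiplication by $b$. It therefore contains $b^{n+1}/a=b$, which is infinite. This again contradicts the claim.
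\end{proof}

We close with two statements which we are not able to prove. The first asks whether the finiteness of dp-rank is needed in Theorem \ref{main}(i).\medskip

\noindent\textbf{Conjecture 1.} \emph{In an NIP structure, every abelian type-definable group embeds in an interpretable group.}\medskip

The second is suggested by the groups $H_1$ and $H_2$, each of which is a quotient of a type-definable subgroup of $GL_3(R)\times C$.\medskip

\noindent\textbf{Conjecture 2.} \emph{In an o-minimal structure, every type-definable group is the image, under a definable homomorphism, of a type-definable subgroup of a definable group.}

\begin{thebibliography}{99}

\bibitem{Ba} E. Baro, \emph{The derived subgroup of linear and simply-connected o-minimal groups}, arXiv:1802.07109.

\bibitem{BEP} E. Baro, P. E. Eleftheriou and Y. Peterzil, \emph{Locally definable subgroups of semialgebraic groups}, arXiv:1812.10682.

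\bibitem{BJO} E. Baro, E. Jaligot and M. Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3629--3643.

\bibitem{BEM} A. Berarducci, M. Edmundo and M. Mamino, \emph{Discrete subgroups of locally definable groups}, Selecta Math. (N.S.) \textbf{19} (2013), 719--736.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{CPS} A. Chernikov, A. Pillay and P. Simon, \emph{External definability and groups in NIP theories}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 213--240.

\bibitem{DG} L. van den Dries and I. Goldbring, \emph{Globalizing locally compact local groups}, J. Lie Theory \textbf{20} (2010), 519--524; numbering as in arXiv:1003.0963.

\bibitem{EP} P. E. Eleftheriou and Y. Peterzil, \emph{Definable quotients of locally definable groups}, Selecta Math. (N.S.) \textbf{18} (2012), 885--903; arXiv:1103.4770.

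\bibitem{EPR} P. E. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. \textbf{14} (2014); arXiv:1110.6581.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, de Gruyter, Berlin, 1998.

\bibitem{Hr} E. Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. \textbf{21} (2008), 563--596.

\bibitem{Ma} J. Ma\v r\'\i kov\'a, \emph{Type-definable and invariant groups in o-minimal structures}, J. Symbolic Logic \textbf{72} (2007), 67--80.

\bibitem{Pe} Y. Peterzil, \emph{An o-minimalist view of the group configuration}, arXiv:1909.09994.

\bibitem{PPS} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4397--4419.

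\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. (3) \textbf{77} (1998), 481--523.

\bibitem{Po} B. Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs 87, Amer. Math. Soc., 2001.

\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge Univ. Press, 2015.

\bibitem{Sw} S. \'Swierczkowski, \emph{Cohomology of local group extensions}, Trans. Amer. Math. Soc. \textbf{128} (1967), 291--320.

\end{thebibliography}
\end{document}
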